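\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\title{The exact essential dimension of generic symbols in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Result}
\newtheorem*{second}{Theorem}
\newtheorem*{maincor}{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\trdeg}{\mathrm{tr.deg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ser}[2]{#1(\!(#2)\!)}
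\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
Over any field of characteristic $p$, the generic sum of $\ell$ symbols in the Milne-Kato group $\H^{n+1}_p$ is shown to have essential dimension and $p$-essential dimension $\ell n+1$. The best previous lower bound was $\ell+n$. The proof controls the wildly ramified classes to which a tame class can descend. For symbols in $\H^{n+1}_{p^m}$ the $p$-essential dimension is again $\ell n+1$, and so is the essential dimension if $\ell=1$ or $m\leq n+1$. Two corollaries concern algebras. Every $p$-primary Brauer class in characteristic $p$ descends to a field of transcendence degree at most $2$, and sequences of $h$ cyclically linked algebras of degree $p$ have essential dimension $h+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

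Essential dimension counts the independent parameters on which an algebraic object depends. Fix a field $k$ and a functor $\mathcal F:\mathbf{Fields}/k\to\mathbf{sets}$. An object $\alpha\in\mathcal F(F)$ \emph{descends} to an intermediate field $k\subset E\subset F$ if it lies in the image of $\mathcal F(E)$. The \emph{essential dimension} $\ed_k(\alpha)$ is the least value of $\trdeg_k(E)$ for such a field. The \emph{$p$-essential dimension} $\ed_k(\alpha;p)$ is the least value of $\ed_k(\alpha_K)$, where $K/F$ is finite of degree prime to $p$. We compute both numbers for generic sums of symbols when $k$ has characteristic $p$.

Let $\ell,n\geq1$, and let $x_i$, $y_{i,j}$ be independent variables over $k$, with $1\leq i\leq \ell$ and $1\leq j\leq n$. Write $\dlog y=\dd y/y$. Following McKinnie \cite{McK}, the \emph{generic $p$-symbol of length $\ell$} is
\[
\gen_k(n+1,\ell,p)=\sum_{i=1}^\ell x_i\dlog y_{i,1}\wedge\cdots\wedge\dlog y_{i,n}\in\H^{n+1}_p(k(x_i,y_{i,j})).
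\]
For $n=1$ it is the class of $D_\ell=\otimes_{i=1}^\ell[x_i,y_{i,1})$ in the $p$-torsion of the Brauer group. Replacing each $x_i$ by a Witt vector of $m$ independent variables gives the class
\[
\gen_k(n+1,\ell,p^m)=\sum_{i=1}^\ell x_i\otimes y_{i,1}\otimes\cdots\otimes y_{i,n}
\]
in $\H^{n+1}_{p^m}$. These groups are recalled in \S\ref{s4} and \S\ref{s5}. The essential dimension of a class in $\H^{n+1}_{p^m}$ is taken in that functor unless we say otherwise. The following bounds were known.
\begin{itemize}
\item[-] For $k$ algebraically closed, $\ed_k(\gen_k(n+1,\ell,p);p)\geq\ell+n$ by \cite[Theorem 5.8]{McK}. This is sharp when $\ell=1$, and also when $n=1$ by an upper bound of Baek \cite{B11}.
\item[-] Chapman and McKinnie \cite[\S6]{CM} extended the lower bound $\ell+n$ to all $m$. They also proved $\ed_k(\gen_k(n+1,\ell,p^m))\leq \ell n+m$ when $|k|\geq p^\ell$. For $n=1$ the $p$-essential dimension is $\ell+1$ for all $m$; see \cite[\S6]{CM2}.
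\end{itemize}
For $m=1$ these bounds differ by $(\ell-1)(n-1)$. We close the gap, with no hypothesis on the base field.

\begin{main}[Corollary \ref{cmain}]
Let $k$ be any field of characteristic $p$. For $\ell,n\geq1$,
\[
\ed_k(\gen_k(n+1,\ell,p))=\ed_k(\gen_k(n+1,\ell,p);p)=\ell n+1.
\]
\end{main}

The lower bound is a case of a formula for all classes that are monomial in the variables $y$ (Theorem \ref{tmon}). That formula is a characteristic $p$ counterpart of a theorem of Ofek and Reichstein \cite{OR}.

For $m\geq2$ the upper bound $\ell n+m$ comes from descending the Witt vectors and keeping the $y_{i,j}$. Ledet \cite{L} conjectured that a generic Witt vector of length $m$ needs $m$ parameters, so one might expect that bound to be sharp. It never is.

\begin{second}[Theorem \ref{tgen}]
Let $k$ be any field of characteristic $p$ and let $\ell,m,n\geq1$. Then $\ed_k(\gen_k(n+1,\ell,p^m);p)=\ell n+1$ and
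\[
\ell n+1\leq\ed_k(\gen_k(n+1,\ell,p^m))\leq \ell n+\min\left(\ell,\left\lceil\frac m{n+1}\right\rceil\right).
\]
In particular the essential dimension is $\ell n+1$ if $\ell=1$ or $m\leq n+1$.
\end{second}

When $\ell\geq2$ and $m>n+1$ we determine the $p$-essential dimension but not the essential dimension.

There are two consequences for algebras. The first was known after a prime to $p$ extension of $F$ \cite[Proposition 9.2]{OR}.

\begin{maincor}[Corollary \ref{cbr}]
Let $F/k$ be an extension of fields of characteristic $p$. Every cyclic $F$-algebra of degree $p^m$ descends to a field of transcendence degree at most $2$ over $k$. So does every $p$-primary class in $\br(F)$, as an object of the functor $\br$.
\end{maincor}

The second answers a question of Chapman and McKinnie \cite[\S5]{CM2}, who record the cases $p=2$ and $h=2$. Let $\mathrm{LCA}_{p,h}(F)$ be the set of sequences $([a,b_1),\ldots,[a,b_h))$ of cyclic $F$-algebras of degree $p$, up to isomorphism of each term.

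\begin{maincor}[Corollary \ref{clca}]
Let $k$ be algebraically closed of characteristic $p$ and let $h\geq1$. Then $\ed_k(\mathrm{LCA}_{p,h})=\ed_k(\mathrm{LCA}_{p,h};p)=h+1$.
\end{maincor}

\begin{remark}
The bound in \cite{McK} was applied there to algebras of degree $p^\ell$ and exponent $p$. Baek \cite{B26} has since computed the $p$-essential dimension of the functors of algebras of given degree and exponent in characteristic $p$. Those results concern the case $n=1$ with the degree of the algebra fixed, and we do not use them.
\end{remark}

\section{Generic symbols with char$(k)\neq p$, methods and outline}\label{s2}

For a subfield $E$ of a valued field we write $\Gamma_E$, $\cO_E$ and $\overline E$ for its value group, valuation ring and residue field. Abhyankar's inequality \cite[VI.10.3]{Bou} says that
\begin{equation}\label{eabh}
\trdeg_E(K)\geq\dim_\Q\big((\Gamma_K/\Gamma_E)\otimes\Q\big)+\trdeg_{\overline E}(\overline K)
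\end{equation}
for an extension $K/E$ of valued fields.

Our model is the argument of Ofek and Reichstein \cite{OR}. Suppose that $k$ is algebraically closed of characteristic different from $p$, and consider $\sum_i\{x_i,y_{i,1},\ldots,y_{i,n}\}$ in $K^M_{n+1}/p\cong\H^{n+1}(-,\mu_p^{\otimes(n+1)})$. Give the variables independent values. Extend this valuation $v$ to a given prime to $p$ extension $K$, with ramification index prime to $p$. The rule
\[
\{a_0,\ldots,a_n\}\mapsto v(a_0)\wedge\cdots\wedge v(a_n)\in\ext^{n+1}(\Gamma_K/p\Gamma_K)
\]
defines a homomorphism. The image of the generic class lies in $\ext^{n+1}W$ for no proper subspace $W$. If the class descends to $E\subset K$, then $\Gamma_E$ must therefore map onto $\Gamma_K/p\Gamma_K$. By (\ref{eabh}) the $p$-essential dimension is $\ell(n+1)$.

In characteristic $p$ there is a similar invariant, but only for tame classes. A tame class can descend to a wild one, and the conclusion about value groups can then fail.

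\begin{example}\label{exwild}
Give $F=k(x,y)$ the $y$-adic valuation, and put $b=x^p+y$ and $E=k(b,y^p)$. The residue of $b$ is transcendental over $k$, so $\Gamma_E=p\Z$. Nevertheless $x\dlog y$ descends to $E$, because in $\H^2_p(F)$
\[
\frac{b^{2p}}{y^p}\dlog b=\frac{b^2}{y}\dlog b=x^p\dlog y+\dd y=x\dlog y.
\]
Here $F^pE$ contains $y$ although the ramification index of $F/E$ is $p$. So that case cannot be dismissed as in \cite[Remark 3.3]{McK}. Our proof is independent of the one given there.
\end{example}

{\bf Methods and outline.} We give the $d=\ell n$ variables $y_{i,j}$ independent real values, and suppose that the generic symbol descends to a field $E$ with $\trdeg_k(E)\leq d$. We do not try to make the descended class tame. Instead, in \S\ref{s3} we change the coefficient field of the completion. This places $E$ inside a subfield $A$ of finite index in a series field with perfect residue field, without enlarging the value group of $E$ modulo $p$ (Proposition \ref{pcoef}). In \S\ref{s4} we multiply by logarithmic forms to reach the top degree $d+1$, where every class is tame. This shows that the index of $A$ is prime to $p$ (Proposition \ref{pindex}). Hence $\Gamma_E$ has rank $d$ and $\overline E=k$. A second passage to the top degree rules this out.

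The upper bounds are proved in \S\ref{s5}. The main point is that the Witt vector in a symbol $x\otimes y$ can be stored in the coefficients of a single polynomial in $y$. The results stated in the introduction are deduced in \S\ref{s6}.

\section{Series fields in characteristic $p$}\label{s3}

From now on all fields have characteristic $p$, all valuations are real valued, and embeddings of valued fields preserve the valuation. We use Hensel's lemma freely. We also use Ostrowski's theorem: the degree of a finite extension of a complete field is the product of the ramification index, the residue degree and a power of $p$ (see \cite{EP}).

Let $\kappa$ be a field and $\Gamma\subset\R$ a finitely generated subgroup of rank $d\geq1$. Let $\ser\kappa\Gamma$ be the field of series $\sum_{\gamma\in\Gamma}c_\gamma t^\gamma$, with $c_\gamma\in\kappa$, that have only finitely many nonzero terms below any real bound. It is complete for the valuation $v$ given by the least exponent.

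Series can be substituted. Let $M$ be complete, let $\iota:\kappa\to\cO_M$ be a ring homomorphism, and let $\gamma\mapsto u^\gamma$ be a homomorphism $\Gamma\to M^\times$ with $v(u^\gamma)=\gamma$. Then
\begin{equation}\label{esub}
\ser\kappa\Gamma\to M,\qquad \sum c_\gamma t^\gamma\mapsto\sum\iota(c_\gamma)u^\gamma
\end{equation}
is an embedding. Its image is the closure of the field generated by $\iota(\kappa)$ and the $u^\gamma$.

\begin{lemma}\label{lsub}
Let $A$ be a closed subfield of $M=\ser\kappa\Gamma$ containing $\kappa$, with $[\Gamma:\Gamma_A]$ finite. Then $A\cong\ser\kappa{\Gamma_A}$ over $\kappa$, and $[M:A]=[\Gamma:\Gamma_A]$.
\end{lemma}

\begin{proof}
Lift a basis of $\Gamma_A$ to elements of $A$ with leading coefficient $1$. This defines $u^\gamma\in A$ for $\gamma\in\Gamma_A$. Choose $\epsilon>0$ such that $v(u^\gamma t^{-\gamma}-1)\geq\epsilon$ on the basis. The same inequality then holds for all $\gamma\in\Gamma_A$. Let $A_0\subset A$ be the image of $\ser\kappa{\Gamma_A}$ under (\ref{esub}).

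Let $\delta_1,\ldots,\delta_e$ represent $\Gamma/\Gamma_A$. For $a_i\in A$, the value of $\sum a_it^{\delta_i}$ is the least value of its terms. So the $t^{\delta_i}$ are linearly independent over $A$, and $P=\sum A_0t^{\delta_i}$ is complete. Given $f\in M^\times$, replace each monomial $t^{\gamma+\delta_i}$ of $f$ by $u^\gamma t^{\delta_i}$. This gives $f'\in P$ with $v(f-f')\geq v(f)+\epsilon$. By iteration $P$ is dense, so $P=M$. Thus $e\leq[M:A]\leq[M:A_0]=e$ and $A=A_0$.
\end{proof}

\begin{lemma}\label{ltame}
Let $M'$ be a finite extension of $M=\ser\kappa\Gamma$ of degree prime to $p$. Then $M'\cong\ser{\kappa'}{\Gamma'}$ over $\kappa$, where $[\kappa':\kappa]$ and $[\Gamma':\Gamma]$ are finite and prime to $p$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma_{M'}$. By Ostrowski's theorem $[M':M]=[\Gamma':\Gamma][\overline{M'}:\kappa]$. In particular $\overline{M'}/\kappa$ is separable, so it lifts to a subfield $\kappa\subset\kappa'\subset M'$. Choose a basis $\delta_j$ of $\Gamma'$ and positive integers $e_j$ such that the $e_j\delta_j$ form a basis of $\Gamma$. Since $p\nmid e_j$, Hensel's lemma gives $u_j\in M'$ with $u_j^{e_j}\in\kappa'^\times t^{e_j\delta_j}$. The closure of $\kappa'(u_1,\ldots,u_d)$ is isomorphic to $\ser{\kappa'}{\Gamma'}$. It contains $M$ and has degree at least $[\Gamma':\Gamma][\kappa':\kappa]$ over it, so it is $M'$.
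\end{proof}

\begin{lemma}\label{lsylow}
In Lemma \ref{lsub}, suppose that $p$ divides $[\Gamma:\Gamma_A]$. Then there are a prime to $p$ extension $M'=\ser{\kappa'}{\Gamma'}$ of $M$ and a closed subfield $A'\subset M'$, containing $A$ and $\kappa'$, such that $[\Gamma':\Gamma_{A'}]=p$.
\end{lemma}

\begin{proof}
We first find $M'$ and $A\subset A'\subset M'$ with $[M':A']=p$. If $M/A$ is inseparable, this is possible with $M'=M$. Otherwise let $L/A$ be a Galois closure of $M/A$, and let $Q$ be a Sylow $p$-subgroup of $\mathrm{Gal}(L/M)$. Since $p\mid[M:A]$, the group $Q$ has index $p$ in a $p$-subgroup $Q'$ of $\mathrm{Gal}(L/A)$. Take $M'=L^Q$ and $A'=L^{Q'}$.

By Lemma \ref{ltame} we may write $M'=\ser{\kappa'}{\Gamma'}$. The field $A'$ is finite over $A$, hence closed. The residue degree of $M'/A'$ divides both $p$ and $[\kappa':\kappa]$, so it is $1$. As $\kappa'/\kappa$ is separable, Hensel's lemma gives $\kappa'\subset A'$. Now apply Lemma \ref{lsub} to $A'\subset M'$.
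\end{proof}

For the rest of this section $k$ is algebraically closed, $K_1/k$ is finitely generated, and $E$ is a subfield of $\ser{K_1}\Gamma$ that is finitely generated over $k$. We assume that
\begin{equation}\label{eE}
\trdeg_k(E)=r+s,\qquad\text{where } r=\rank\Gamma_E\text{ and } s=\trdeg_k(\overline E).
\end{equation}
Choose $u_1,\ldots,u_r\in E$ whose values form a basis of $\Gamma_E$. Choose $b_1,\ldots,b_s\in\cO_E$ whose residues $z_1,\ldots,z_s$ form a separating transcendence basis of $\overline E/k$. The field $E_0=k(u_1,\ldots,u_r,b_1,\ldots,b_s)$ has value group $\Gamma_E$ and residue field $k(z_1,\ldots,z_s)$, and $E/E_0$ is finite.

We need Kuhlmann's stability theorem \cite[Theorem 1.1]{Ku} in the following form. If a finitely generated extension of a trivially valued field gives equality in (\ref{eabh}), then it is defectless. This means that the degree of each finite extension of its henselization is the ramification index times the residue degree. The next lemma is a standard consequence; compare \cite[Theorem 3.4]{KK}.

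\begin{lemma}\label{lstab}
Let $\sigma$ be an embedding of $E$ in a complete field $M$. Let $A\subset M$ be a closed subfield that contains $\sigma(E_0)$ and whose residue field contains that of $\sigma(E)$. Then $\sigma(E)\subset A$.
\end{lemma}

\begin{proof}
Identify $E$ with its image and take henselizations $E_0^h\subset E^h$ inside $M$. Then $E_0^h\subset A$, and the stability theorem gives $[E^h:E_0^h]=[\overline E:\overline{E_0}]$. Let $\bar\zeta$ be a primitive element of the separable extension $\overline E/\overline{E_0}$. Lift its minimal polynomial to a monic polynomial over $\cO_{E_0}$. The lift has a unique root $\zeta\in M$ with residue $\bar\zeta$, and by Hensel's lemma $\zeta$ lies in both $E^h$ and $A$. Comparing degrees, $E^h=E_0^h(\zeta)\subset A$.
\end{proof}

The following proposition is the first of the two main steps in the lower bound.

\begin{proposition}\label{pcoef}
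Assume (\ref{eE}), $d\geq2$ and $r+s\leq d$. Let $\kappa$ be the perfect closure of $K_1$ and let $M=\ser\kappa\Gamma$. Then there are
\begin{enumerate}
\item an embedding $\sigma:\ser{K_1}\Gamma\to M$ that induces the inclusion $K_1\subset\kappa$ on residue fields, and
\item a closed subfield $A\subset M$ that contains $\kappa$ and $\sigma(E)$,
\end{enumerate}
such that $[\Gamma:\Gamma_A]$ is finite and $\Gamma_A\subset\Gamma_E+p\Gamma$.
\end{proposition}

\begin{proof}
Extend $z_1,\ldots,z_s$ to a transcendence basis $z=(z_j)$ of $K_1/k$. Choose $N$ so large that $K_2=K_1(z^{1/p^N})$ is separable over $k(z^{1/p^N})$. Regard the $z_j$ as constant series, and choose $\epsilon>0$ with $v(b_j-z_j)\geq\epsilon$ for $j\leq s$.

Since $d\geq2$, the group $p^{N+1}\Gamma$ is dense in $\R$. It is therefore generated by its elements in the interval $(0,\epsilon)$. So we can choose
\[
\delta_1,\ldots,\delta_{d-r}\in p^{N+1}\Gamma\cap(0,\epsilon)
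\]
that, together with $v(u_1),\ldots,v(u_r)$, form a basis of $\Gamma\otimes\Q$. Note that $s\leq d-r$.

Define a $k$-homomorphism $\iota:k(z^{1/p^N})\to\cO_M$ by
\[
\iota(z_j^{1/p^N})=z_j^{1/p^N}+t^{\delta_j/p^N}\quad(j\leq s),\qquad \iota(z_j^{1/p^N})=z_j^{1/p^N}\quad(j>s).
\]
It is well defined because nonzero polynomials are sent to units. Its reduction is the inclusion in $\kappa$. By Hensel's lemma it extends to $\iota:K_2\to\cO_M$ with the same property. Put $\sigma(\sum c_\gamma t^\gamma)=\sum\iota(c_\gamma)t^\gamma$, as in (\ref{esub}). For $j\leq s$ we have
\[
\sigma(b_j)-z_j=t^{\delta_j}+\sigma(b_j-z_j),
\]
and this element has value $\delta_j$ because $\delta_j<\epsilon$.

Let $A$ be the closure of the field generated over $\kappa$ by the $d$ elements
\[
\sigma(u_1),\ldots,\sigma(u_r),\qquad \sigma(b_1)-z_1,\ldots,\sigma(b_s)-z_s,\qquad t^{\delta_{s+1}},\ldots,t^{\delta_{d-r}}.
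\]
Their values are linearly independent over $\Q$, so $\Gamma_A=\Gamma_E+\sum_j\Z\delta_j$. This group has finite index in $\Gamma$ and lies in $\Gamma_E+p\Gamma$. Finally $A$ contains $\sigma(E_0)$ and has residue field $\kappa$, so it contains $\sigma(E)$ by Lemma \ref{lstab}.
\end{proof}

\section{Residues and tame classes}\label{s4}

Recall from \cite{Ka,I} that $\H^{n+1}_p(F)$ is the cokernel of the additive map
\[
\wp:\Omega^n_F\to\Omega^n_F/\dd\Omega^{n-1}_F,\qquad a\dlog b_1\wedge\cdots\wedge\dlog b_n\mapsto(a^p-a)\dlog b_1\wedge\cdots\wedge\dlog b_n.
\]
We denote a class by any form that represents it. We have $\H^1_p(F)=F/\wp(F)$ and $\H^2_p(F)={}_p\br(F)$. For $c\in F^\times$, the product with $\dlog c$ defines a map $\H^{n+1}_p(F)\to\H^{n+2}_p(F)$ that commutes with extension of scalars. The restriction map on $\H^1_p$ is injective for prime to $p$ extensions, purely inseparable extensions and purely transcendental extensions.

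Throughout this section $\kappa$ is perfect, $M=\ser\kappa\Gamma$ and $n\geq1$. Fix a basis $\gamma_1,\ldots,\gamma_d$ of $\Gamma$, and use it to identify $\ext^d(\Gamma/p\Gamma)$ with $\F_p$. The next lemma is the analogue for $M$ of Kato's residue isomorphism for higher local fields.

\begin{lemma}\label{ltop}
There is an isomorphism $\partial:\H^{d+1}_p(M)\to\H^1_p(\kappa)$ such that
\begin{equation}\label{eres}
\partial(a\dlog b_1\wedge\cdots\wedge\dlog b_d)=\big(v(b_1)\wedge\cdots\wedge v(b_d)\big)\,\bar a
\end{equation}
for all $a\in\cO_M$ and $b_j\in M^\times$.
\end{lemma}

\begin{proof}
Since $M^p=\ser\kappa{p\Gamma}$, the elements $t_j=t^{\gamma_j}$ form a $p$-basis of $M$. So the $\dlog t_j$ form a basis of $\Omega^1_M$, and $\dd f=\sum_jD_j(f)\dlog t_j$. Here $D_j$ multiplies each term $c_\gamma t^\gamma$ by the $j$-th coordinate of $\gamma$. Writing each $d$-form as $f\dlog t_1\wedge\cdots\wedge\dlog t_d$, we get
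\[
\H^{d+1}_p(M)=M\Big/\Big(\wp(M)+\sum_jD_j(M)\Big).
\]
The constant term vanishes on each $D_j(M)$ and commutes with $\wp$. It therefore induces a surjection $\partial$ onto $\H^1_p(\kappa)$.

For injectivity it is enough to show that every series is equivalent to its constant term. A series $f$ of positive value equals $\wp(-\sum_{i\geq0}f^{p^i})$. There are only finitely many terms $ct^\gamma$ with $\gamma<0$. For each one write $\gamma=p^i\gamma'$ with $\gamma'\notin p\Gamma$. Modulo $\wp(M)$ the term equals $c^{1/p^i}t^{\gamma'}$, which lies in some $D_j(M)$.

Finally write $b=ct^\gamma(1+f)$ with $c\in\kappa^\times$ and $v(f)>0$. As $v(D_jf)>0$, the element $D_j(b)/b$ lies in $\cO_M$, and its residue is the $j$-th coordinate of $\gamma$. This gives (\ref{eres}).
\end{proof}

Call a class $\alpha\in\H^{n+1}_p(M)$ \emph{tame} if it can be written as $\sum_ia_i\dlog b_{i,1}\wedge\cdots\wedge\dlog b_{i,n}$ with all $a_i\in\cO_M$. In that case put
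\[
\omega(\alpha)=\sum_i\bar a_i\otimes v(b_{i,1})\wedge\cdots\wedge v(b_{i,n})\in\H^1_p(\kappa)\otimes\ext^n(\Gamma/p\Gamma).
\]
For $n\leq d$ and $c_1,\ldots,c_{d-n}\in M^\times$, formula (\ref{eres}) gives
\begin{equation}\label{epair}
\partial(\alpha\wedge\dlog c_1\wedge\cdots\wedge\dlog c_{d-n})=\omega(\alpha)\wedge v(c_1)\wedge\cdots\wedge v(c_{d-n}).
\end{equation}
Hence $\omega(\alpha)$ depends only on the class $\alpha$.

Let $H$ and $U$ be $\F_p$-vector spaces, with $U$ finite dimensional. The \emph{support} of an element of $H\otimes\ext^nU$ is the smallest subspace $W\subset U$ such that the element lies in $H\otimes\ext^nW$. It exists because $\ext^nW\cap\ext^nW'=\ext^n(W\cap W')$. It is unchanged if $H$ is replaced by a larger space. Its dimension corresponds to the width defined in \cite{OR}. The support of a tame class $\alpha$ is that of $\omega(\alpha)$.

\begin{lemma}\label{ldetect}
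Let $\alpha\in\H^{n+1}_p(M)$ be a tame class that descends to a subfield $B$. Suppose that the image of $\Gamma_B$ in $\Gamma/p\Gamma$ contains a hyperplane $W$ that does not contain the support of $\alpha$. Then the restriction map $\H^{d+1}_p(B)\to\H^{d+1}_p(M)$ is nonzero.
\end{lemma}

\begin{proof}
Choose a basis $w_1,\ldots,w_d$ of $\Gamma/p\Gamma$ whose first $d-1$ vectors span $W$. In this basis $\omega(\alpha)$ has a nonzero coefficient at some $n$-element set $I$ with $d\in I$. Choose $c_1,\ldots,c_{d-n}\in B^\times$ whose values represent the $w_j$ with $j\notin I$. Then $\alpha\wedge\dlog c_1\wedge\cdots\wedge\dlog c_{d-n}$ descends to $B$, and it is nonzero by (\ref{epair}).
\end{proof}

We come to the second main step. No assumption is made on the ramification of the descended classes.

\begin{proposition}\label{pindex}
Let $\alpha_1,\ldots,\alpha_h\in\H^{n+1}_p(M)$ be tame classes whose supports span $\Gamma/p\Gamma$. Suppose that they all descend to a closed subfield $A\supset\kappa$ with $[\Gamma:\Gamma_A]$ finite. Then $[\Gamma:\Gamma_A]$ is prime to $p$.
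\end{proposition}

\begin{proof}
Suppose not, and take $A'\subset M'=\ser{\kappa'}{\Gamma'}$ as in Lemma \ref{lsylow}. The field $\kappa'$ is perfect, $\H^1_p(\kappa)\to\H^1_p(\kappa')$ is injective, and $\Gamma/p\Gamma\to\Gamma'/p\Gamma'$ is bijective. So the hypotheses hold for $A'\subset M'$, and we may assume that $[\Gamma:\Gamma_A]=p$.

Now $\Gamma_A/p\Gamma$ is a hyperplane, and it fails to contain the support of some $\alpha_i$. By Lemma \ref{ldetect} the map $\H^{d+1}_p(A)\to\H^{d+1}_p(M)$ is nonzero.

On the other hand $A\cong\ser\kappa{\Gamma_A}$ by Lemma \ref{lsub}. Apply Lemma \ref{ltop} to $A$. Every class in $\H^{d+1}_p(A)$ has the form $a\dlog u_1\wedge\cdots\wedge\dlog u_d$, where $a\in\kappa$ and the $v(u_j)$ form a basis of $\Gamma_A$. These values are linearly dependent in $\Gamma/p\Gamma$. So the class vanishes over $M$ by Lemma \ref{ltop}, a contradiction.
\end{proof}

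\section{Compressing sums of symbols}\label{s5}

Let $W_m(F)$ be the group of Witt vectors of length $m$. Write $[a]=(a,0,\ldots,0)$, let $V$ be the shift, let $\Phi$ raise each component to the $p$-th power, and put $\wp=\Phi-1$. Thus $(x_0,\ldots,x_{m-1})=\sum_jV^j[x_j]$, and $V^m=0$. The group $\H^{n+1}_{p^m}(F)$ is the quotient of $W_m(F)\otimes(F^\times)^{\otimes n}$ by the relations
\begin{gather}
\Phi(x)\otimes b_1\otimes\cdots\otimes b_n=x\otimes b_1\otimes\cdots\otimes b_n,\label{r1}\\
V^j[a]\otimes a\otimes b_2\otimes\cdots\otimes b_n=0,\label{r2}\\
x\otimes b_1\otimes\cdots\otimes b_n=0\quad\text{if $b_i=b_j$ for some $i\neq j$};\label{r3}
\end{gather}
see \cite[\S2]{CM}. The generators are called \emph{symbols}, and the $b_j$ are their \emph{slots}. For $m=1$ this is the group of \S\ref{s4}. For $n=1$ it is ${}_{p^m}\br(F)$, with $x\otimes b$ corresponding to the cyclic algebra $[x,b)$ of degree $p^m$. An identity in $\H^2_{p^m}(F)$ remains true when further slots are appended. Exchanging two slots changes the sign of a symbol.

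Fix $m$, and put $N=m^2+2m$ and $e_j=p^{m(j+1)}$ for $0\leq j<m$. For $c\in F$ and $y\in F^\times$ define
\[
f(c,y)=(cy^{-e_0},\ldots,cy^{-e_{m-1}})\in W_m(F).
\]

\begin{lemma}\label{lrow}
Let $x=(x_0,\ldots,x_{m-1})\in W_m(F)$ and $y\in F^\times$. Put $\tau=\sum_jx_j^{p^N}y^{e_j}$. Then $x\otimes y=f(c,y)\otimes y$ in $\H^2_{p^m}(F)$ for every $c\in\tau+F^{p^N}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{evan}
V^r[a^{p^N}y^e]\otimes y=0\qquad\text{for $r\geq0$, $a\in F$ and integers $e$ with $0<|e|<p^{m^2+m}$.}
\end{equation}
We may assume $a\neq0$. Write $e=p^ie'$ with $p\nmid e'$, so that $N-i\geq m$. Put $u=a^{p^{N-i}}y^{e'}$. By (\ref{r1}) the symbol in (\ref{evan}) equals $V^r[u]\otimes y$. Since $p^m$ kills the group, (\ref{r2}) gives $0=V^r[u]\otimes u=e'\,V^r[u]\otimes y$. This proves (\ref{evan}).

Write $c=\tau+x_{-1}^{p^N}$ and put $e_{-1}=0$. Fix $j$ with $0\leq j<m$. Then $cy^{-e_j}=\sum_{i=-1}^{m-1}z_i$, where $z_i=x_i^{p^N}y^{e_i-e_j}$.

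Consider the Witt vectors over $\F_p[Z_{-1},\ldots,Z_{m-1}]$ whose $r$-th component, for each $r$, is homogeneous of degree $p^r$ and lies in the ideal $(Z_i: i\neq j)$. They form a group, since the addition polynomials are isobaric. This group contains $[\sum_iZ_i]-[Z_j]$. Removing one component at a time shows that it is generated by the vectors $V^r[Z^\mu]$, where $r<m$ and $Z^\mu$ is a monomial of degree $p^r$ other than $Z_j^{p^r}$.

It follows that $[cy^{-e_j}]-[x_j^{p^N}]$ is a sum of vectors $V^r[a^{p^N}y^e]$, in which
\[
e=\sum_i\mu_i(e_i-e_j),\qquad\sum_i\mu_i\leq p^{m-1},\qquad\mu_i>0\text{ for some }i\neq j.
\]
If $\mu_i>0$ for some $i>j$, then $e\geq(p^m-1)e_j-(p^{m-1}-1)e_j>0$. Otherwise $e<0$. In both cases $0<|e|\leq p^{m-1}p^{m^2}$. So (\ref{evan}) gives $V^j[cy^{-e_j}]\otimes y=V^j[x_j^{p^N}]\otimes y$. Sum over $j$ and use (\ref{r1}).
\end{proof}

The element $c$ in Lemma \ref{lrow} is free to move in a coset of $F^{p^N}$. The same is true of a slot.

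\begin{lemma}\label{lslot}
Let $x\in W_m(F)$, $y\in F\setminus F^p$ and $c\in y+F^{p^N}$. Then $x\otimes y=x'\otimes c$ for some $x'\in W_m(F)$.
\end{lemma}

\begin{proof}
We have $c\notin F^p$, and the field $F(c^{1/p^m})=F(y^{1/p^m})$ splits $x\otimes y$. By a theorem of Albert \cite[Chapter VII]{A} (see also \cite[Theorem 9.1.1]{GS}), every Brauer class split by $F(c^{1/p^m})$ is the class of a cyclic algebra $[x',c)$ of degree $p^m$.
\end{proof}

The next lemma lets us store information in this freedom. It refines the known fact that $(\Z/p)^h$ has essential dimension $1$ over an infinite field of characteristic $p$ \cite{L}, on which the earlier upper bounds rest.

\begin{lemma}\label{lcol}
Let $\lambda_1,\ldots,\lambda_h\in F^{p^{N+h}}$ be linearly independent over $\F_p$. For any $\tau,a_1,\ldots,a_h\in F$ there is $c\in\tau+F^{p^N}$ with $\lambda_ic\equiv a_i\pmod{\wp(F)}$ for all $i$.
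\end{lemma}

\begin{proof}
Write $\lambda_i=\nu_i^{p^{N+h}}$, and try $c=\tau+\sum_{j=1}^hu_j^{p^{N+j}}$ with $u_j\in F$. Then
\[
\lambda_ic\equiv\lambda_i\tau+\sum_{j=1}^h\nu_i^{p^{h-j}}u_j\pmod{\wp(F)}.
\]
The Moore matrix $(\nu_i^{p^{h-j}})$ is invertible because the $\nu_i$ are linearly independent over $\F_p$. So we can solve for the $u_j$.
\end{proof}

\begin{proposition}\label{pupper}
Let $F/k$ be any field extension, and let $\alpha\in\H^{n+1}_{p^m}(F)$ be a sum of $\ell$ symbols, with $n\geq1$. Then $\ed_k(\alpha)\leq\ell n+s$, where $s=\min(\ell,\lceil m/(n+1)\rceil)$.
\end{proposition}

\begin{proof}
Write $\alpha=\sum_{i=1}^\ell x_i\otimes y_{i,1}\otimes\cdots\otimes y_{i,n}$. A symbol with a slot in $F^{p^m}$ is zero and can be dropped, as the bound increases with $\ell$. A power of $p$ in the exponent of a slot can be moved to the Witt vector. So we may assume that no $y_{i,j}$ lies in $F^p$.

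If $s=\ell$, Lemma \ref{lrow} defines each symbol over a field with $n+1$ generators, and we are done. Otherwise $h=\ell-s\geq1$ and $s(n+1)\geq m$. Put $\lambda_i=y_{1,1}^{\,ip^{N+h}}$ for $1\leq i\leq h$. These elements are linearly independent over $\F_p$, because $y_{1,1}\notin F^p$ is transcendental over $\F_p$.

We will choose $c_0,\ldots,c_{s(n+1)-1}\in F$ in turn, so that after $R$ choices
\begin{equation}\label{eind}
x_i\in\sum_{r<R}V^r[\lambda_ic_r]+\wp W_m(F)+V^RW_m(F)\qquad(1\leq i\leq h).
\end{equation}
For $R=0$ there is no condition. We claim that, given $c_0,\ldots,c_{R-1}$, the next element $c_R$ can be taken in any prescribed coset of $F^{p^N}$. This is clear if $R\geq m$. If $R<m$, write the last summand in (\ref{eind}) as $V^R[a_i]$ modulo $V^{R+1}W_m(F)$. Modulo that subgroup, the map $a\mapsto V^R[a]$ is additive and commutes with $\wp$. So it suffices to have $\lambda_ic_R\equiv a_i\pmod{\wp(F)}$ for $i\leq h$. Lemma \ref{lcol} proves the claim.

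The cosets are prescribed by the last $s$ symbols, each of which accounts for $n+1$ consecutive choices. For the $i$-th symbol, with $i>h$, choose the first $n$ elements $y'_{i,1},\ldots,y'_{i,n}$ in the cosets of $y_{i,1},\ldots,y_{i,n}$. By Lemma \ref{lslot}, applied to one slot at a time, the symbol equals $x_i'\otimes y'_{i,1}\otimes\cdots\otimes y'_{i,n}$ for some $x_i'\in W_m(F)$. Choose the next element $c$ in the coset that Lemma \ref{lrow} attaches to $x_i'$ and $y'_{i,1}$. The symbol then equals
\[
f(c,y'_{i,1})\otimes y'_{i,1}\otimes\cdots\otimes y'_{i,n}.
\]

In this way the last $s$ symbols are defined over $k(c_0,\ldots,c_{s(n+1)-1})$. Since $s(n+1)\geq m$, (\ref{eind}) shows that $x_i\equiv\sum_rV^r[\lambda_ic_r]$ modulo $\wp W_m(F)$ for $i\leq h$. Hence $\alpha$ descends to the field generated over $k$ by the $c_r$ and the $y_{i,j}$ with $i\leq h$. This field has $s(n+1)+hn=\ell n+s$ generators.
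\end{proof}

\section{Essential dimension of the generic symbol}\label{s6}

Let $F=k'(y_1,\ldots,y_d)$ be a rational function field, and let $e_1,\ldots,e_d$ now denote the standard basis of $\F_p^d$. A class in $\H^{n+1}_p(F)$, with $n\geq1$, is \emph{monomial} if it is given in the form
\[
\alpha=\sum_{i_1<\cdots<i_n}a_{i_1\ldots i_n}\dlog y_{i_1}\wedge\cdots\wedge\dlog y_{i_n},\qquad a_{i_1\ldots i_n}\in k'.
\]
Its support is that of $\sum a_{i_1\ldots i_n}\otimes e_{i_1}\wedge\cdots\wedge e_{i_n}\in\H^1_p(k')\otimes\ext^n\F_p^d$. We treat several classes at once, as an object of the functor $(\H^{n+1}_p)^h$.

\begin{theorem}\label{tmon}
Let $k$ be algebraically closed and let $k'/k$ be finitely generated. Let $\alpha=(\alpha_1,\ldots,\alpha_h)$ be a sequence of monomial classes in $\H^{n+1}_p(F)$ whose supports span a subspace of dimension $\rho\geq1$. Then
\[
\ed_k(\alpha)=\ed_k(\alpha;p)=\rho+1.
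\]
\end{theorem}

\begin{proof}
The map $\mathrm{SL}_d(\Z)\to\mathrm{SL}_d(\F_p)$ is onto. So after a monomial change of variables the supports span $\langle e_1,\ldots,e_\rho\rangle$. The terms involving some $y_j$ with $j>\rho$ then have coefficients in $\wp(k')$ and can be dropped. Adjoin those $y_j$ to $k'$, which does not change the supports. We may thus assume that $\rho=d$.

Apply Lemma \ref{lcol} to the list of all coefficients of the $\alpha_i$, with the $\lambda$'s taken in $k$. It gives $c\in k'$ such that $\alpha$ descends to $k(c,y_1,\ldots,y_d)$. Hence $\ed_k(\alpha)\leq d+1$.

For the lower bound, let $K/F$ be finite of degree prime to $p$. Suppose that $\alpha_K$ descends to a field $E$ with $\trdeg_k(E)\leq d$. As a subfield of $K$, the field $E$ is finitely generated over $k$.

Choose real numbers $\gamma_1,\ldots,\gamma_d$ that are linearly independent over $\Q$, and let $\Gamma_0$ be the group they generate. Embed $F$ in $\ser{k'}{\Gamma_0}$ by $y_j\mapsto t^{\gamma_j}$. The \'etale algebra $K\otimes_F\ser{k'}{\Gamma_0}$ has a field factor of degree prime to $p$. By Lemma \ref{ltame} we obtain an embedding
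\[
K\subset\ser{K_1}\Gamma,\qquad\text{with $[K_1:k']$ and $[\Gamma:\Gamma_0]$ prime to $p$.}
\]
Equality holds in (\ref{eabh}) for $K/k$. Adding the inequalities for $K/E$ and $E/k$ shows that it also holds for $E/k$. So $E$ satisfies (\ref{eE}), with $r+s\leq d$.

Let $\kappa$ be the perfect closure of $K_1$ and put $M=\ser\kappa\Gamma$. The map $\H^1_p(k')\to\H^1_p(\kappa)$ is injective, and the $v(y_j)$ form a basis of $\Gamma/p\Gamma$. Let $\sigma:\ser{K_1}\Gamma\to M$ be any embedding that induces the inclusion on residue fields. The definition of $\omega$ then shows that
\begin{equation}\label{efull}
\text{the classes $\sigma(\alpha_i)$ are tame, and their supports span $\Gamma/p\Gamma$.}
\end{equation}
We derive a contradiction in each of three cases.

\medskip\noindent
{\it Case 1.} $d=1$. Then $n=1$, and $\H^2_p(E)=0$ by Tsen's theorem. So every $\alpha_i$ vanishes over $K$. This contradicts (\ref{efull}), with $\sigma$ the inclusion.

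\medskip\noindent
{\it Case 2.} $d\geq2$ and $\Gamma_E+p\Gamma\neq\Gamma$. Take $\sigma$ and $A$ as in Proposition \ref{pcoef}. The classes $\sigma(\alpha_i)$ descend to $A$. The index $[\Gamma:\Gamma_A]$ is finite, and it is divisible by $p$ because $\Gamma_A\subset\Gamma_E+p\Gamma$. By (\ref{efull}) this contradicts Proposition \ref{pindex}.

\medskip\noindent
{\it Case 3.} $d\geq 2$ and $\Gamma_E+p\Gamma=\Gamma$. Then $r=d$, so $s=0$ and $\overline E=k$. Let $\sigma$ be the inclusion. Let $B\subset M$ be the closure of $k(u_1,\ldots,u_d)$, where the $u_j\in E$ lift a basis of $\Gamma_E$. Then $B\cong\ser k{\Gamma_E}$, and $E\subset B$ by Lemma \ref{lstab}. Lemma \ref{ltop} gives $\H^{d+1}_p(B)\cong k/\wp(k)=0$. But $\Gamma_B$ maps onto $\Gamma/p\Gamma$, and some $\alpha_i$ has nonzero support. So $\H^{d+1}_p(B)\neq0$ by Lemma \ref{ldetect}.

\medskip
Therefore $\ed_k(\alpha;p)\geq d+1$.
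\end{proof}

\begin{theorem}\label{tgen}
Let $k$ be any field of characteristic $p$ and let $\ell,m,n\geq1$. Then
\[
\ell n+1=\ed_k(\gen_k(n+1,\ell,p^m);p)\leq\ed_k(\gen_k(n+1,\ell,p^m))\leq\ell n+\min\left(\ell,\left\lceil\frac m{n+1}\right\rceil\right).
\]
\end{theorem}

\begin{proof}
Write $\alpha=\gen_k(n+1,\ell,p^m)$ and let $F=k(x,y)$ be its field of definition. The last inequality is Proposition \ref{pupper}.

Reichstein and Vistoli \cite[Theorem 1]{RV} proved that a finite group of order divisible by $p$ has $p$-essential dimension $1$ over any field of characteristic $p$. We apply this to $(\Z/p^m)^\ell$, as is done for $n=1$ in \cite[\S6]{CM2}. After a prime to $p$ extension of $F$, the classes of $x_1,\ldots,x_\ell$ in $W_m/\wp W_m$ descend to one field of transcendence degree at most $1$. Adjoining the $y_{i,j}$ gives $\ed_k(\alpha;p)\leq\ell n+1$.

For the lower bound we may assume that $k$ is algebraically closed. Indeed, let $K/F$ have degree prime to $p$, and suppose that $\alpha_K$ descends to $E$. Then $K\otimes_F\bar k(x,y)$ has a field factor $K'$ of degree prime to $p$. The class $\alpha_{K'}$ descends to $\bar kE$, and $\trdeg_{\bar k}(\bar kE)\leq\trdeg_k(E)$.

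Truncation of Witt vectors is a morphism of functors $\H^{n+1}_{p^m}\to\H^{n+1}_p$, so it cannot increase the $p$-essential dimension. It sends $\alpha$ to the monomial class
\[
\sum_{i=1}^\ell x_{i,0}\dlog y_{i,1}\wedge\cdots\wedge\dlog y_{i,n}
\]
over $k'(y)$, where $k'=k(x)$ and $x_{i,0}$ is the first component of $x_i$. A nonzero linear form in the $x_{i,0}$ has a simple pole at infinity. Hence the $x_{i,0}$ are linearly independent in $\H^1_p(k')$. If $W$ is the support, it follows that $e_{i,1}\wedge\cdots\wedge e_{i,n}\in\ext^nW$ for every $i$. So $W$ contains every $e_{i,j}$ and has dimension $\ell n$. Theorem \ref{tmon} gives $\ed_k(\alpha;p)\geq\ell n+1$.
\end{proof}

\begin{corollary}\label{cmain}
Let $k$ be any field of characteristic $p$. If $m\leq n+1$, in particular if $m=1$, or if $\ell=1$, then
\[
\ed_k(\gen_k(n+1,\ell,p^m))=\ed_k(\gen_k(n+1,\ell,p^m);p)=\ell n+1.
\]
\end{corollary}

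\begin{proof}
In these cases the minimum in Theorem \ref{tgen} equals $1$.
\end{proof}

\begin{corollary}\label{cbr}
Let $F/k$ be an extension of fields of characteristic $p$. Every cyclic $F$-algebra of degree $p^m$ descends to a cyclic algebra over a field of transcendence degree at most $2$ over $k$. Every $p$-primary class in $\br(F)$ has essential dimension at most $2$ as an object of $\br$.
\end{corollary}

\begin{proof}
By Lemma \ref{lrow}, a cyclic algebra $[x,y)$ is Brauer equivalent to $[f(\tau,y),y)$. The two algebras have the same degree, so they are isomorphic, and the second is defined over $k(\tau,y)$. By Albert's theorem \cite[Chapter VII, Theorem 31]{A}, every $p$-primary Brauer class contains a cyclic algebra of $p$-power degree.
\end{proof}

Thus the class of $D_\ell$ has essential dimension $\ell+1$ in ${}_p\br$, but at most $2$ in $\br$, where the descended class may have larger exponent.

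The essential dimension of a functor is the supremum of the essential dimensions of its objects, and likewise at $p$.

\begin{corollary}\label{clca}
Let $k$ be algebraically closed of characteristic $p$ and let $h\geq1$. Then $\ed_k(\mathrm{LCA}_{p,h})=\ed_k(\mathrm{LCA}_{p,h};p)=h+1$.
\end{corollary}

\begin{proof}
The sequence $([a,b_1),\ldots,[a,b_h))$ descends to $k(a,b_1,\ldots,b_h)$, which gives the upper bound. For independent variables $x,y_1,\ldots,y_h$, the Brauer classes of the algebras $[x,y_j)$ are the monomial classes $x\dlog y_j$. Their supports span $\F_p^h$, so Theorem \ref{tmon} gives the lower bound.
\end{proof}

\end{document}
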